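\documentclass[11pt,leqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage[a4paper,margin=25mm]{geometry}
\usepackage{amssymb,mathtools}
\usepackage[hidelinks]{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\allowdisplaybreaks
\newcommand{\E}{\mathbb E}
\newcommand{\Pp}{\mathbb P}
\newcommand{\Z}{\mathbb Z}
\newcommand{\ind}{\mathbf 1}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\Po}{\operatorname{Po}}
\newcommand{\law}{\operatorname{law}}
\newcommand{\TV}{d_{\rm TV}}
\newcommand{\dd}{\,\mathrm d}
\newcommand{\rd}[1]{\lfloor #1\rceil}
\newcommand{\tp}{^{\mathsf T}}
\title[Sharp Gaussian approximation for Sylow subgroup counts]
{Sharp Gaussian approximation for Sylow subgroups of\\
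growing rank in the multiplicative group}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}

\begin{abstract}
Guo proved a joint Gaussian limit for the number of non-cyclic Sylow
subgroups of $(\Z/n\Z)^\times$, the numbers of elementary abelian Sylow
subgroups of ranks $2,\ldots,K$, and the number of primes dividing both
Euler's and Dedekind's functions. There $K$ is fixed and no rate is given.
We show that, for uniformly chosen $n\le x$ and every $K\ge2$, the total
variation distance from this vector to the nearest rounded Gaussian
vector has exact order $\min\{1,K^{3/2}\sqrt{\log_3x/\log_2x}\}$.
We also find the exact order of the Berry--Esseen error for every single
rank, and prove Poisson, local and functional limit theorems. The proof
uses a total variation model for all ranks at once and an Edgeworth
expansion in growing dimension.
\end{abstract}
\maketitle

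\section{Introduction}
Let $W(n)$ be the number of primes $q$ for which the Sylow $q$-subgroup
of $(\Z/n\Z)^\times$ is not cyclic. For $r\ge2$, let $E_r(n)$ be the number
of $q$ for which this subgroup is isomorphic to $(\Z/q\Z)^r$. With Euler's
function $\varphi$ and Dedekind's function $\psi(n)=n\prod_{p\mid n}(1+1/p)$, put
\[
 C(n)=\omega(\gcd(\varphi(n),\psi(n))),\qquad T=(W,C,E_2,\ldots,E_K).
\]

In 2021, Pollack \cite{Pollack} found the normal order of $W$. In 2026,
Morales, Polanco, and Pollack \cite{MPP} did the same for $E_r$ with $r$
fixed. Guo \cite[Theorem 1.1]{Guo} then proved that, for fixed $K$, the
normalized vector $T$ converges in distribution to a Gaussian vector.
The closing remark of \cite{Guo} leaves three things open: a rate of
convergence, growing ranks, and a functional limit.

We settle all three. Our main result gives the exact order of the error
for every $K$, and it does so in total variation. For $\omega(n)$, the
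analogous sharp rate for the distribution function is due to R\'enyi
and Tur\'an \cite{RT}.

The proof has two parts. We first compare the Sylow subgroups with a
model in which different primes $q$ are independent once a random
intensity is known. The intensity plays the role of $\omega(n)$.
The large prime factors of $n$ are handled by a short-interval form of
the Kubilius model for shifted primes; compare Ford \cite{Ford} and
Gorodetsky \cite{Gor}. The small prime factors are removed by the
second-moment method for mixtures, familiar from hypothesis testing \cite{IS}.

We then study the model. For a single count in the classical occupancy
scheme, sharp approximations are due to Hwang and Janson \cite{HJ} and
Barbour \cite{Barbour}. The latter also averages over conditionally
independent laws. For sums of independent categorical vectors, total
variation bounds polynomial in the dimension appear in \cite{VV,DKS,DDKT}.
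We use a saddle-point shift, as Diakonikolas, Kane, and Stewart \cite{DKS}
do, but we need the sharp dependence on the dimension.
Lemma~\ref{lem:edge} provides it.

We write $\log_j$ for the $j$-fold natural logarithm and set
\[
 L=\log_2x,\qquad V=\frac{\log_2x}{\log_3x}.
\]
The letters $p,q,\ell$ are reserved for primes. The integer $n$ has the
uniform law $\Pp_x$ on $[1,x]$, and $x$ exceeds a sufficiently large
absolute constant. Implied constants are absolute unless stated otherwise.
In particular they never depend on $K$ or $r$. We write $\TV$ for total
variation distance, $\Po(\nu)$ for the Poisson law of mean $\nu$, $\Phi$ for
the standard normal distribution function, and $\rd{G}$ for the vector
$G$ with each coordinate rounded to the nearest integer.

Index the coordinates of $T$ by $0,1,\ldots,K$. Then $T=\sum_qZ_q(n)$, where
$Z_q(n)\in\{0,1\}^{K+1}$ records the counts to which $q$ contributes.
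For an intensity $m\ge0$, let $\Pp^m$ be a law under which the variables
\[
 N_{q,1}\sim\Po\Bigl(\frac mq\Bigr),\qquad
 N_{q,2}\sim\Po\Bigl(\frac m{q(q-1)}\Bigr),\qquad
 N_{q,-}\sim\Po\Bigl(\frac m{q-1}\Bigr)
\]
are all independent. Put $N_{q,+}=N_{q,1}+N_{q,2}$ and
\begin{equation}\label{eq:Z}
 Z_q=\Bigl(\ind_{\{N_{q,+}\ge2\}},\ \ind_{\{N_{q,+}\ge1,\,N_{q,-}\ge1\}},\
 \bigl(\ind_{\{N_{q,1}=r,\,N_{q,2}=0\}}\bigr)_{2\le r\le K}\Bigr).
\end{equation}
Let $\mu(m)$ and $\Sigma(m)$ be the mean and covariance matrix of
$\sum_qZ_q$ under $\Pp^m$. Our Gaussian parameters are
\[
 \mu=\mu(L),\qquad \Gamma=\Sigma(L)+L\,\mu'(L)\mu'(L)\tp .
\]
Explicitly, with $\nu_q=L/(q-1)$,
\[
 \mu_0=\sum_q\bigl(1-(1+\nu_q)e^{-\nu_q}\bigr),\quad
 \mu_1=\sum_q(1-e^{-\nu_q})^2,\quad
 \mu_r=\frac1{r!}\sum_q\Bigl(\frac Lq\Bigr)^re^{-\nu_q}\quad(r\ge2).
\]

\begin{theorem}\label{thm:joint}
Let $K\ge2$ be any integer, and let $G$ be Gaussian with mean $\mu$ and
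covariance matrix $\Gamma$. Then
\[
 \TV(T,\rd G)\ll\min\Bigl\{1,\ K^{3/2}\sqrt{\frac{\log_3x}{\log_2x}}\Bigr\}.
\]
Conversely, every Gaussian vector $G'$ in $\mathbb R^{K+1}$ satisfies
\[
 \TV(T,\rd{G'})\gg\min\Bigl\{1,\ K^{3/2}\sqrt{\frac{\log_3x}{\log_2x}}\Bigr\}.
\]
Thus $T$ is asymptotically a rounded Gaussian vector in total variation
if and only if $K=o\bigl((\log_2x/\log_3x)^{1/3}\bigr)$.
\end{theorem}

For fixed $K$, the entries of $\mu$ are within $O_K(1)$ of the centers in
\cite{Guo}, and $\Gamma/V$ tends to the matrix computed there. So
Theorem~\ref{thm:joint} contains Guo's joint limit. A single count
remains Gaussian for much larger ranks.

\begin{theorem}\label{thm:rank}
For every $r\ge2$ we have $\Gamma_{rr}\asymp\mu_r$ and
\[
 \sup_u\bigl|\Pp_x\bigl(E_r\le\mu_r+u\sqrt{\Gamma_{rr}}\bigr)-\Phi(u)\bigr|
 \asymp\min\{1,\mu_r^{-1/2}\}.
\]
If $r=r(x)\to\infty$, then $\TV(E_r,\Po(\mu_r))\to0$. Moreover,
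$\mu_r\asymp V/r^2$ for $r\le L^{0.45}$, $\mu_r\ll V/r^2$ for $r\le\sqrt L$,
and $\mu_r\ll1/\log L$ for $r>\sqrt L$.
\end{theorem}

Both results rest on the following comparison. It keeps the label $q$,
and it allows $K=\infty$.

\begin{theorem}\label{thm:model}
Put $K_*=\min\{K,\sqrt L\log L\}$. Let $(Z_q^*)_q$ be obtained by choosing
$M\sim\Po(L)$ and then sampling $(Z_q)_q$ from $\Pp^M$. Uniformly for
$2\le K\le\infty$,
\[
 \TV\bigl((Z_q(n))_q,\ (Z_q^*)_q\bigr)=o\bigl(\sqrt{K_*/V}\bigr).
\]
For $K=\infty$ the error is $o(L^{-1/4}(\log L)^{1/2}(\log L)^{1/2})$, that is,
$o(L^{-1/4}\log L)$.
\end{theorem}

\begin{corollary}\label{cor:W}
The non-cyclic Sylow count satisfies
\begin{gather*}
 \sup_u\bigl|\Pp_x\bigl(W\le\mu_0+u\sqrt{\Gamma_{00}}\bigr)-\Phi(u)\bigr|
 \asymp\sqrt{\frac{\log_3x}{\log_2x}},\\
 \Pp_x(W=k)=\frac{e^{-(k-\mu_0)^2/V}+o(1)}{\sqrt{\pi V}}
 \qquad\text{uniformly in }k\in\Z.
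\end{gather*}
If $\Gamma_{00}$ is replaced by $V/2$, as in \cite[Corollary 1.2]{Guo},
the first error has exact order $1/\log_3x$.
\end{corollary}

\begin{corollary}[Functional limit]\label{cor:func}
For fixed $K$, the process
$t\mapsto V^{-1/2}\sum_{q\le tL}(Z_q(n)-\E^LZ_q)$ converges in the Skorokhod
space on $[0,\infty)$ to a continuous centered Gaussian process with
independent increments. Its covariance at time $t$ is
$\int_{1/t}^\infty\mathcal C(a)a^{-2}\dd a$, where $\mathcal C(a)$ is the
covariance matrix of \eqref{eq:Z} when $N_{q,2}=0$ and $N_{q,1},N_{q,-}$ are
independent $\Po(a)$ variables.
\end{corollary}

The corollaries are proved in Section~\ref{sec:return}.

\section{The model and arithmetic estimates}
In this section $2\le K\le\infty$. We prove Theorem~\ref{thm:model}.

\subsection{Counts and prime sums}
Fix $0<\epsilon<1$, and assume that $x$ is large in terms of $\epsilon$.
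Implied constants will not depend on $\epsilon$. Put
\[
 y=\exp(L^\epsilon),\quad \beta=\log_2y=\epsilon\log L,\quad
 y_1=x^{1/\log L},\quad Q=L^3,\quad z=\frac L{200\max\{K_*,\log L\}}.
\]
Then $\log z\asymp\log L$ and $z\log z\gg L/K_*$.

For odd $q$, say that $p$ has \emph{type} $1$, $2$ or $-$ at $q$ if
$q\parallel p-1$, $q^2\mid p-1$ or $q\mid p+1$, respectively. Otherwise its
type is $0$. Suppose that $q^2\nmid n$. The decomposition of
$(\Z/n\Z)^\times$ over prime powers shows that $Z_q(n)$ is given by
\eqref{eq:Z}, with $N_{q,s}$ the number of primes $p\mid n$ of type $s$.
Put $\mathbf e=(1,1,0,0,\ldots)$. Whether or not $q^2\mid n$, we have
$Z_q(n)=\mathbf e$ as soon as
\begin{equation}\label{eq:sat}
 N_{q,-}\ge1,\qquad N_{q,+}\ge2,\qquad\text{and}\quad
 (N_{q,+}>K\ \text{ or }\ N_{q,2}\ge1).
\end{equation}

We use four known facts about primes.
\begin{enumerate}
\item[(a)] (Brun--Titchmarsh; see \cite[Lemma 2.1]{Guo}.) For $X\ge16$ and
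$d\ge2$, the sum of $1/p$ over $p\le X$, $p\equiv\pm1\pmod d$, is
$O(\log_2X/\varphi(d))$. The same holds in any reduced class for the
primes $d^2\le p\le X$. An interval of length $h\ge2$ contains
$O(h/\log h)$ primes.
\item[(b)] (Kubilius model; Tenenbaum \cite{Ten}.) The indicators
$\ind_{\{p\mid n\}}$, $p\le y_1$, are within $O((\log L)^{-\log L})$ in total
variation of independent indicators with means $1/p$.
\item[(c)] (Bombieri--Vinogradov \cite{Dav}.) For each fixed $A$,
\[
 \sum_{d\le X^{1/4}}\max_{t\le X}\max_{(b,d)=1}
 \Bigl|\pi(t;d,b)-\frac{\pi(t)}{\varphi(d)}\Bigr|\ll_A\frac X{(\log X)^A}.
\]
\item[(d)] (Huxley \cite{Huxley}.) For fixed $\theta>7/12$ and
$X^\theta\le h\le X$, we have $\pi(X+h)-\pi(X)\sim h/\log X$.
\end{enumerate}

\subsection{Dependence on the intensity}
If a family of laws $P_m$ has Fisher information at most $I$ on an
interval, then Cauchy--Schwarz gives
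\begin{equation}\label{eq:lip}
 \TV(P_m,P_{m'})\le|m-m'|\sqrt I
\end{equation}
on that interval. Let $f_q$ be the probability function of $Z_q$ under
$\Pp^m$. With derivatives taken in $m$, define
\begin{gather*}
 I_1=\sum_q\E^m(f_q'/f_q)^2,\qquad I_2=\sum_q\E^m(f_q''/f_q)^2,\qquad
 J=\frac{\log K_*}{L\log L},\\
 \rho_{q,s}=\E^m\Bigl(\frac{N_{q,s}}{\E^mN_{q,s}}\Bigm|Z_q\Bigr),\qquad
 w_q=\max_{s\in\{1,-\}}\Var\rho_{q,s}.
\end{gather*}
Note that $J\ll1/L$. Adding one to a Poisson variable size-biases it.
Hence $\rho_{q,s}$ is the likelihood ratio for $Z_q$ when one is added to $N_{q,s}$.

\begin{lemma}\label{lem:info}
Let $L/2\le m\le2L$. For $q\le z$, condition \eqref{eq:sat} fails with
$\Pp^m$-probability $O(L^{-30})$. For $q>z$ we have $w_q\ll1$. Moreover,
\[
 \sum_{q>z}\frac{w_q}{q^2}\ll J,\qquad I_1\ll J,\qquad I_2\ll\frac{K_*}{L^3}.
\]
\end{lemma}
\begin{proof}
Write $\nu=m/(q-1)$ and $N=N_{q,+}+N_{q,-}$. A Poisson or binomial variable
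of mean $\nu$ is at most $\nu/4$ with probability at most $e^{-0.4\nu}$.
For $q\le z$ we have $\nu\ge100\max\{K_*,\log L\}$. If $K>K_*$, then also
$\E^mN_{q,2}\ge(\log L)^2$. This proves the first assertion.

Let $\xi$ be centered, and let $B=\{Z_q\ne\mathbf a\}$ for a fixed value
$\mathbf a$. Since $\E\xi\ind_{B^c}=-\E\xi\ind_B$, Cauchy--Schwarz gives
\begin{equation}\label{eq:proj}
 \Var\E(\xi\mid Z_q)\le\E(\xi^2\ind_B)/\Pp(B^c).
\end{equation}
We always have $w_q\ll1/\nu$. For $q>L$, take $\mathbf a=0$. Then
$B\subset\{N\ge2\}$, so $w_q\ll\nu^{-2}\E(N^2\ind_{\{N\ge2\}})\ll1$.
For $\nu\ge4K$, take $\mathbf a=\mathbf e$. Then $\Pp(B)\le2e^{-0.4\nu}$,
so $w_q\ll e^{-0.2\nu}$. The range $z<q\le L/(200K_*)$ is empty unless
$K=K_*$, and then it lies in this last case. Summing dyadically,
\[
 \sum_{q>z}\frac{w_q}{q^2}\ll\sum_{q>L}\frac1{q^2}
 +\sum_{L/(200K_*)<q\le L}\frac1{qL}+\sum_{z<q\le L}\frac{e^{-L/(10q)}}{q^2}\ll J.
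\]

The ratios $f_q'/f_q$ and $f_q''/f_q$ are the conditional expectations,
given $Z_q$, of
\[
 \frac{N-2\nu}m\qquad\text{and}\qquad\frac{(N-2\nu)^2-N}{m^2}.
\]
Split the first variable according to the three types. This bounds the
term of $I_1$ by $O(w_q/q^2+1/(Lq^2))$. The second variable has mean
square $8\nu^2/m^4\ll1/(qL)^2$. Sum these bounds over $q>z$.
For $q\le z$ both variables have bounded fourth moments. So
\eqref{eq:proj} with $\mathbf a=\mathbf e$ shows that these primes
contribute $O(L^{-14})$.
\end{proof}

\subsection{The large prime factors}
Write $n=ab$, where $a$ is composed of the primes $p\le y$ and $b$ of the
primes $p>y$. Put $m=\omega(b)$, and let $m_1$ count the prime factors of
$n$ in $(y,y_1]$. Then $0\le m-m_1\le\log L$ and $\E_x(m-m_1)\ll\log_2L$.
By (b) and Chebyshev's inequality, $m$ and $m_1$ lie in $[L/2,2L]$ outside
an event of probability $O(1/L)$.

An \emph{ideal prime} has independent types at the odd primes $q\le Q$.
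Its types $1,2,-$ have probabilities $1/q$, $1/(q(q-1))$ and $1/(q-1)$.

\begin{lemma}\label{lem:ideal}
Up to an error $O(1/L)$ in total variation, the integer $b$ is squarefree
and, given $(a,m)$, its prime factors have the types of $m$ independent
ideal primes.
\end{lemma}
\begin{proof}
Put $\eta=L^{-2}$ and divide $(y,\infty)$ into cells $(P,(1+\eta)P]$.
We first claim that the type vector $\tau$ of a uniformly chosen prime in
a cell is within $O(L^{-2})$ of the ideal law.

A \emph{pattern} $c$ assigns nonzero types to a set of $|c|$ odd primes
$q\le Q$. Let $\alpha(c)$ and $\alpha^*(c)$ be the probabilities that $\tau$
extends $c$, in the cell and in the ideal law. Put $h=\lceil\log L\rceil$.
For $|c|\le h$, Bonferroni's inequalities give
\[
 \Bigl|\Pp(\tau=c)-\sum_{c'\supseteq c,\ |c'|<h}(-1)^{|c'|-|c|}\alpha(c')\Bigr|
 \le\sum_{c'\supseteq c,\ |c'|=h}\alpha(c'),
\]
and likewise for the ideal law. Each $c'$ here contains at most $2^h$
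patterns. Also $\Pp(|\tau|>h)\le\sum_{|c|=h}\alpha(c)$. The total variation
distance is therefore
\[
 \ll2^h\sum_{|c|\le h}|\alpha(c)-\alpha^*(c)|+2^h\sum_{|c|=h}\alpha^*(c).
\]
The second term is at most $(2\sum_{q\le Q}2/(q-1))^h/h!\le L^{-2}$.
For the first, write type $1$ as the difference of the conditions
$q\mid p-1$ and $q^2\mid p-1$. This expresses each $\alpha(c)$ through
progressions with moduli at most $Q^{2h}\le P^{1/4}$. Each modulus occurs
at most $2^h$ times in all. The cell contains $\gg\eta P/\log P$ primes,
so (c) bounds the first term by $O_A(4^hL^2(\log P)^{1-A})$.
Since $\log P\ge L^\epsilon$, a large choice of $A$ proves the claim.

Call $n$ \emph{regular} if $m\le2L$, if $b=p_1\cdots p_m$ with the $p_i$ in
distinct cells, and if the whole box
\[
 \{ap_1'\cdots p_m':\ p_i'\text{ is a prime in the cell of }p_i\}
\]
lies in $[1,x]$. The probability that $pp'\mid n$ for some $p,p'$ in one
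cell is $O(\eta\sum_{p\le x}1/p)=O(1/L)$. When $m\le2L$, the box can leave
$[1,x]$ only if $n>x(1+\eta)^{-2L}$. So $n$ is regular with probability
$1-O(1/L)$. The regular integers form a disjoint union of boxes.
On each box, $a$ and $m$ are constant, and the $p_i$ are independent and
uniform in their cells. Apply the claim at most $2L$ times.
\end{proof}

\subsection{The small prime factors}
\begin{proof}[Proof of Theorem \ref{thm:model}]
\emph{Restricting $q$.}
If $Z_q(n)\ne0$, then $q^2\mid n$ or two primes dividing $n$ are
$\pm1\pmod q$. By (a), this happens for some $q>Q$ with probability
$O(L^2/Q)=O(1/L)$. For odd $q\le z$, the prime factors of $b$ already
force \eqref{eq:sat} outside an event of total probability $O(1/L)$.
This follows from Lemma~\ref{lem:ideal} and the binomial form of the tail
bound in Lemma~\ref{lem:info}. Also $Z_2(n)=\mathbf e$ if $n$ has two prime
factors $1\pmod4$. By (b) and Chebyshev's inequality, this fails with
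probability $O(1/L)$. In the model, too, $Z_q^*=0$ for all $q>Q$ and
$Z_q^*=\mathbf e$ for all $q\le z$ with probability $1-O(1/L)$.
So we need only consider $z<q\le Q$.

\emph{Poisson counts.}
Given $m$ ideal primes, the triples of type counts are independent for
different $q$. Each triple has a binomial total with parameters $m$ and
$\theta=2/(q-1)$. Given its total, it has the same law as the Poisson triple.
The relative entropy of this binomial law with respect to $\Po(m\theta)$
is at most $\theta^2/(1-\theta)$ \cite{KHJ}. By additivity and Pinsker's
inequality, we may use Poisson triples at a cost
$O((\sum_{q>z}q^{-2})^{1/2})=O(\sqrt{K_*/L})$.

Let $D(p)=\{q\in(z,Q]:q\mid p^2-1\}$ and $D(a)=\bigcup_{p\mid a}D(p)$.
By (a), the following holds with probability $1-O(\beta^2/z)$. For every
$q\in(z,Q]$, we have $q^2\nmid a$, at most one prime dividing $a$ has
nonzero type at $q$, and that type is not $2$. Note that
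$\beta^2/z\ll\sqrt{K_*/L}$.

Let $P_{a,m}$ be the law of $(Z_q)_{z<q\le Q}$ obtained from $\Pp^m$ as
follows. For each $q\in D(a)$, add one to $N_{q,1}$ or $N_{q,-}$, according
as the least $p\mid a$ with $q\in D(p)$ is $1$ or $-1\pmod q$. We have
shown that the arithmetic law is within $O(\sqrt{K_*/L})$ of $\E_xP_{a,m}$.

\emph{Making the intensity independent of $a$.}
For $m\in[L/2,2L]$, the family $P_{a,m}$ has Fisher information
$O(J+|D(a)|/(zL))$. Indeed, Lemma~\ref{lem:info} covers $q\notin D(a)$,
and a whole Poisson triple has information $2/((q-1)m)$.
By (a), $\E_x|D(a)|\ll\beta$. So \eqref{eq:lip} lets us replace $m$ by $m_1$
at a cost
\[
 \ll\sqrt J\log_2L+\log L\sqrt{\beta/(zL)}+1/L\ll\beta\sqrt J.
\]
By (b), at a cost $O(1/L)$ we may now suppose that the primes $p\le y$
divide $a$ independently with probabilities $1/p$, and that $m_1$ is
independent of $a$ and Poisson. Its mean is at most $L$ and equals
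$L-O(\beta)$. Adding an independent Poisson variable of mean $O(\beta)$
turns $m_1$ into $M$. By \eqref{eq:lip}, this costs $O(\beta\sqrt J)$ again.

\emph{Removing $a$.}
Fix $m\in[L/2,2L]$. We compare $\E P_{a,m}$ with the unshifted law $P_{1,m}$.
The likelihood ratio of $P_{a,m}$ is a product of factors $\rho_{q,s}$ over
$q\in D(a)$. These are independent and have mean one. Also
$\E\rho_{q,s}\rho_{q,s'}\le1+w_q$. With $a'$ an independent copy of $a$, we get
\[
 1+\chi^2(\E P_{a,m}\,\|\,P_{1,m})\le\Xi:=\E\,\Pi,\qquad
 \Pi=\prod_{q\in D(a)\cap D(a')}(1+w_q).
\]
Let $B$ be an absolute bound for the numbers $1+w_q$. We have
$\Pi-1\le\sum_{q\in D(a)\cap D(a')}w_q\Pi$. Conditioning on $p\mid a$ and
$p'\mid a'$ amounts to adjoining these primes to unconditioned samples.
This multiplies $\Pi$ by at most $B^{|D(p)|+|D(p')|}$. Hence
\begin{equation}\label{eq:self}
 \Xi-1\le\Xi\sum_{z<q\le Q}w_q\Bigl(\sum_{p\le y,\ q\in D(p)}\frac{B^{|D(p)|}}p\Bigr)^2.
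\end{equation}

We claim that the inner sum is $O(\beta/q)$. For $p\le Q^4$ we have
$|D(p)|\ll1$, and (a) applies. For $p>Q^4$, put $j=|D(p)|-1$, and let $d$
be the product of the $\lfloor j/8\rfloor$ smallest members of
$D(p)\setminus\{q\}$. Then $d\le p^{1/4}$, so $(qd)^2\le p$. Also
$B^{|D(p)|}\le B^{8+8\omega(d)}$, and $p$ lies in one of $2^{\omega(d)+1}$
classes modulo $qd$. By (a), these primes contribute
\[
 \ll\frac\beta q\prod_{z<\ell\le Q}\Bigl(1+\frac{2B^8}{\ell-1}\Bigr)\ll\frac\beta q.
\]
This proves the claim. Now \eqref{eq:self} and Lemma~\ref{lem:info} give
$\Xi-1\ll\Xi\beta^2J$. Since $\Xi$ is finite and $\beta^2J\to0$, we obtain
$\Xi-1\ll\beta^2J$. Thus $\TV(\E P_{a,m},P_{1,m})\ll\beta\sqrt J$.

The sum of all the errors is
\[
 \ll\beta\sqrt J+\sqrt{K_*/L}
 \ll\bigl(\epsilon+(\log L)^{-1/2}\bigr)\sqrt{K_*/V}.
\]
As $\epsilon$ was arbitrary, the theorem follows.
\end{proof}

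\section{Proof of Theorems \ref{thm:joint} and \ref{thm:rank}}
From now on $K$ is finite. We first prove two lemmas in a general
dimension $d$. We then check their hypotheses in the model, average over
the intensity, and return to the integers.

\subsection{Gaussian sums on the lattice}
Let $g$ be a Gaussian density on $\mathbb R^d$ with mean $\mu$ and
covariance matrix $\Sigma$. For a tensor $A$ of order $j$, put
$A(\partial)=\sum A_{i_1\ldots i_j}\partial_{i_1}\cdots\partial_{i_j}$.
Let $\|A\|_\Sigma$ be the Euclidean norm of $(\Sigma^{-1/2})^{\otimes j}A$.
The polynomial $A(\partial)g/g$ is orthogonal in $L^2(g)$ to all polynomials
of degree less than $j$. Its norm is at most $\sqrt{j!}\,\|A\|_\Sigma$, with
equality for symmetric $A$. We also use hypercontractivity: for
polynomials of bounded degree, any two fixed $L^p(g)$ norms are comparable,
uniformly in $d$ \cite[Chapter 5]{Janson}.

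Write $\|f\|_1=\sum_{k\in\Z^d}|f(k)|$ and
$f^\square(k)=\int_{k+[-1/2,1/2]^d}f$. For a tensor $\kappa$ of order three, put
\[
 F[\mu,\Sigma,\kappa]=g-\tfrac16\kappa(\partial)g.
\]
Our basic hypothesis is $(\Sigma^{-1})_{ii}\le R$ for all $i$. It is equivalent to
\begin{equation}\label{eq:R}
 \|t\|_\infty^2\le R\;t\tp\Sigma t\qquad(t\in\mathbb R^d).
\end{equation}

\begin{lemma}\label{lem:lattice}
Assume \eqref{eq:R} and $dR\le1$. For polynomials $f$ of bounded degree
and tensors $A$ of bounded order,
\begin{equation}\label{eq:lattice}
 \Bigl|\sum_{k\in\Z^d}f(k)g(k)-\int fg\Bigr|\ll e^{-1/R}\|f\|_{L^2(g)},
 \qquad \|A(\partial)g\|_1\ll\|A\|_\Sigma.
\end{equation}
If $\|\kappa\|_\Sigma\ll1$, then $F=F[\mu,\Sigma,\kappa]$ satisfies
$\|F-F^\square\|_1\ll dR$.
\end{lemma}
\begin{proof}
Apply Poisson summation. For $h\in\Z^d$, put $s^2=4\pi^2h\tp\Sigma h$.
The degree $j$ Hermite component of the character with frequency $h$ has
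norm $e^{-s^2/2}s^j/\sqrt{j!}$. So the Fourier coefficient of $fg$ at $h$ is
$O(\|f\|_{L^2(g)}e^{-\pi^2h\tp\Sigma h})$. By \eqref{eq:R}, distinct lattice
points are $R^{-1/2}$ apart in the norm $(h\tp\Sigma h)^{1/2}$. Comparing
volumes, at most $(2u+1)^d$ of them have norm at most $uR^{-1/2}$.
The first bound now follows from
$\sum_{u\ge1}(2u+3)^de^{-\pi^2u^2/R}\ll e^{-1/R}$. For the second, apply
the first to $1$ and to $(A(\partial)g/g)^2$, and use Cauchy--Schwarz and
hypercontractivity.

Let $U$ be uniform on $[-1/2,1/2]^d$. Since $\E U=0$, Taylor's formula gives
\[
 F^\square(k)-F(k)=\int_0^1(1-s)\,\E\bigl[(U(\partial)^2F)(k+sU)\bigr]\dd s.
\]
Apply \eqref{eq:lattice} with mean $\mu-sU$. The sum over $k$ of the
absolute values is $O(\E\|U\|_\Sigma^2)=O(\tr\Sigma^{-1})=O(dR)$.
\end{proof}

\subsection{An expansion for independent summands}
Let $\langle\theta\rangle$ be the distance from $\theta$ to $2\pi\Z$, and
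write $\bar t=(|t_1|,\ldots,|t_d|)$.

\begin{lemma}\label{lem:edge}
Let $X_q$ be independent vectors in $\{0,1\}^d$ with at most two nonzero
entries and $\sum_q\Pp(X_q\ne0)<\infty$. Let $S=\sum_qX_q$ have mean $\mu$,
covariance matrix $\Sigma$, and third cumulant
$\kappa=\sum_q\E(X_q-\E X_q)^{\otimes3}$. Assume \eqref{eq:R}.
With independent copies $X_q'$, assume also that for some $c_0>0$,
\begin{equation}\label{eq:H}
 H(t):=\sum_q\E\langle t\cdot(X_q-X_q')\rangle^2\ge c_0\,\bar t\tp\Sigma\bar t
 \qquad(t\in[-\pi,\pi]^d).
\end{equation}
If $dR$ is sufficiently small in terms of $c_0$, then
$\|\kappa\|_\Sigma\ll\sqrt{dR}$ and
\[
 \|\law(S)-F[\mu,\Sigma,\kappa]\|_1\ll_{c_0}dR.
\]
\end{lemma}
\begin{proof}
\emph{Moments.}
Put $Y_q=\Sigma^{-1/2}(X_q-\E X_q)$. Then $|Y_q|\le4\sqrt R$ and
$\sum_q\E Y_qY_q\tp$ is the identity matrix. For tensor-valued random
variables $\phi_q$, Bessel's inequality therefore gives, in Euclidean norms,
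\begin{equation}\label{eq:bessel}
 \Bigl\|\sum_q\E\,Y_q\otimes\phi_q\Bigr\|^2\le\sum_q\E\|\phi_q\|^2.
\end{equation}
Put $\mathbf b=\sum_q\E|Y_q|^2Y_q$. It follows that $\|\kappa\|_\Sigma^2$ and
$|\mathbf b|^2$ are at most $\sum_q\E|Y_q|^4\le16dR$.
For $w=u+iv\in\mathbb C^d$, define
\[
 k_3(w)=\sum_q\E(w\cdot Y_q)^3,\qquad k_4(w)=\sum_q\E|w\cdot Y_q|^4.
\]
Let $\gamma$ be standard Gaussian measure on $\mathbb R^d$, and let $u,v$
be independent with law $\gamma$. The Hermite expansion shows that
$k_3(u)$, $k_3(w)$ and $u\cdot\mathbf b$ have $L^2$ norm $O(\sqrt{dR})$.
By Minkowski's inequality, $k_4(u)$ and $k_4(w)$ have $L^2$ norm $O(dR)$.
The same bounds hold in every fixed $L^p$. For $k\in\Z^d$ and
$u=\Sigma^{-1/2}(k-\mu)$, we have
\begin{equation}\label{eq:P}
 F(k)=g(k)(1+P(u)),\qquad
 P(u)=\frac{k_3(u)-3u\cdot\mathbf b}6=\frac16\int k_3(u+iv)\dd\gamma(v).
\end{equation}

Let $\eta>0$ be a small absolute constant, and put $\varrho=\eta/\sqrt R$.
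Call $k$ \emph{good} if $|u|\le\varrho$ and
$|k_3(u)|+|u\cdot\mathbf b|+k_4(u)\le1$. By \eqref{eq:lattice} and Markov's
inequality, the sum of $g(k)$ over the other $k$ is $O(dR)$.
By Cauchy--Schwarz, so is the sum of $|F(k)|$. Also $\sum_kF(k)=1+O(R)$.
It is therefore enough to prove the required bound for the sum over good $k$.

Fix a good $k$. Fourier inversion, after an exponential tilt, gives
\begin{equation}\label{eq:inv}
 \frac{\Pp(S=k)}{g(k)}=\int_\Omega\Psi(u+iv)\dd\gamma(v),\qquad
 \Psi(w)=e^{-w\cdot w/2}\prod_q\E e^{w\cdot Y_q},
\end{equation}
where $\Omega=\Sigma^{1/2}[-\pi,\pi]^d$. By \eqref{eq:R}, $\Omega$ contains
the ball $|v|\le\varrho$.

\emph{Inside the ball.}
Here $|w\cdot Y_q|\le8\eta$, so $\Psi(w)=e^\rho$ with
$\rho=k_3(w)/6+O(k_4(w))$. Put $A=\sum_q\E(u\cdot Y_q)Y_qY_q\tp$. Then
$\tr A=u\cdot\mathbf b$, and \eqref{eq:bessel} gives
$\|A\|\le4\sqrt R\,|u|\le4\eta$. Since $k$ is good,
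\[
 \operatorname{Re}\rho\le O(1)-\tfrac12(v\tp Av-\tr A)+O(k_4(v)).
\]
Diagonalizing $A$ shows that $\int e^{-2(v\tp Av-\tr A)}\dd\gamma\ll1$.

The function $k_4(v)^{1/4}$ is a seminorm bounded by $2R^{1/4}|v|$, and its
mean is $O(1)$. Let $s(v)$ be the positive part of its deviation from the
mean, divided by $2R^{1/4}$. Then $s(v)\le|v|$. Gaussian concentration
\cite{Ledoux} gives $\gamma(s>\theta)\le e^{-\theta^2/2}$. In the ball,
\[
 k_4(v)\ll1+Rs^4\le1+\eta^2s^2.
\]
For small $\eta$, Cauchy--Schwarz now yields
$\int_{|v|\le\varrho}e^{2\operatorname{Re}\rho}\dd\gamma\ll1$.

Use $|e^\rho-1-\rho|\le|\rho|^2\max\{1,e^{\operatorname{Re}\rho}\}$ and
Cauchy--Schwarz once more. We obtain
\[
 \int_{|v|\le\varrho}\bigl|\Psi-1-\tfrac16k_3\bigr|\dd\gamma\ll\mathcal R(u)^{1/2},
 \qquad \mathcal R(u)=\int\bigl(|k_3|^4+k_4^2+k_4^4\bigr)(u+iv)\dd\gamma(v).
\]
Since $\gamma(|v|>\varrho)\ll dR$, the integral of $|1+k_3/6|$ outside the
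ball is $O(dR+\mathcal R(u)^{1/2})$. The polynomial $\mathcal R$ has bounded
degree and $L^2(\gamma)$ norm $O((dR)^2)$. So \eqref{eq:lattice} gives
$\sum_kg(k)\mathcal R(u)^{1/2}\ll dR$.

\emph{Outside the ball.}
Put $t=\Sigma^{-1/2}v$. Let $\widetilde\E$ refer to the law of $X_q$ tilted
by $e^{u\cdot Y_q}$. Its density is at least $e^{-8\eta}\ge1/2$. Using
$1-\cos\theta\ge2\langle\theta\rangle^2/\pi^2$ and $\Psi(u)\ll1$, we get
\[
 |\Psi(u+iv)|e^{-|v|^2/2}=\Psi(u)\prod_q|\widetilde\E e^{it\cdot X_q}|\ll e^{-H(t)/40}.
\]
If $\|t\|_\infty\le\pi/4$, then $H(t)=2|v|^2>2\varrho^2$. Otherwise
\eqref{eq:H} and \eqref{eq:R} give $H(t)\gg c_0/R$. So $H(t)\ge80c_1/R$
throughout this region, with $c_1=c_1(c_0)>0$. Its contribution to
\eqref{eq:inv} is therefore
\[
 \ll e^{-c_1/R}\frac{\sqrt{\det\Sigma}}{(2\pi)^{d/2}}
 \int_{\mathbb R^d}e^{-c_0\bar t\tp\Sigma\bar t/80}\dd t
 \le e^{-c_1/R}\,2^d(40/c_0)^{d/2}\ll_{c_0}R,
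\]
because $dR$ is small. Combine the two regions with \eqref{eq:P}, multiply
by $g(k)$, and sum over the good $k$.
\end{proof}

\subsection{The model covariance matrix}
Let $X_q$ be $Z_q$ with its coordinate $Z_{q,0}$ replaced by
$Z_{q,0}-\sum_{r=2}^KZ_{q,r}$. This change of variables is unimodular.
The vector $X_q$ lies in $\{0,1\}^{K+1}$ and has at most two nonzero entries.
Write $P_r(\nu)=e^{-\nu}\nu^r/r!$.

\begin{lemma}\label{lem:cov}
Let $L/2\le m\le2L$. For every $r\ge2$,
\begin{equation}\label{eq:mur}
 \mu_r(m)\ll V/r^2+L^{1/5}r^{-1/2}.
\end{equation}
If $K\le V^{1/3}$, the vectors $X_q$ satisfy \eqref{eq:R} and \eqref{eq:H}
under $\Pp^m$, with $R\asymp K^2/V$ and an absolute constant $c_0$.
The matrix $\Sigma(m)$ also satisfies \eqref{eq:R} with such an $R$.
\end{lemma}
\begin{proof}
We have $\mu_r(m)\le\sum_qP_r(m/(q-1))$. The function $u\mapsto P_r(m/u)$ is
unimodal on $(0,\infty)$. Its maximum is $O(r^{-1/2})$ and its integral is
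$m/(r(r-1))$. Applying (a) on intervals of length $L^{1/5}$ gives \eqref{eq:mur}.

Write $t\cdot X_q=\theta_q+t_1X_{q,1}$, so that
$\theta_q\in\{0,t_0,t_2,\ldots,t_K\}$. Put
\[
 \mathcal E(t)=Vt_1^2+\sum_q\E(\theta_q-\theta_q')^2,
\]
where primes denote independent copies. Since
$\sum_q\Pp(X_{q,1}=1)\ll\sum_q\min\{1,L^2/q^2\}\ll V$, the variance of
$t\cdot\sum_qX_q$ is $O(\mathcal E(t))$.

Let $t\in[-\pi,\pi]^{K+1}$. For $L\le q\le2L$, there is a probability $\gg1$
that both copies have $N_{q,1}=1$ and $N_{q,2}=0$, while $N_{q,-}=0$ in
exactly one. Hence $H(t)\gg Vt_1^2$. The triangle inequality then gives
$\sum_q\E\langle\theta_q-\theta_q'\rangle^2\ll H(t)$. As
$\langle\theta-\theta'\rangle\ge\bigl||\theta|-|\theta'|\bigr|$ for
$\theta,\theta'\in[-\pi,\pi]$, we find that
\begin{equation}\label{eq:HE}
 H(t)\gg\mathcal E(\bar t).
\end{equation}
This proves \eqref{eq:H}.

We next show that
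\begin{equation}\label{eq:res}
 \|t\|_\infty^2\ll(K^2/V)\,\mathcal E(t).
\end{equation}
This is an effective-resistance bound for a network on the ranks.
Put $s_1=0$, $s_r=t_r$ for $2\le r\le K$, and $s_r=t_0$ for $r>K$. Then
$\theta_q=s_r$ when $N_{q,1}=r$ and $N_{q,2}=0$. Let $A_j$ be the set of
integers in $[j^2,(j+1)^2)$.

For $j\le\sqrt{K+1}$, consider the primes with $j^2\le m/q\le j^2+j$.
They fill an interval of length $\asymp L/j^3\gg q^{3/4}$. By (d), there are
$\gg V/j^3$ of them. For these primes and $r\in A_j\cup A_{j+1}$, Stirling's
formula gives $\Pp^m(N_{q,1}=r,N_{q,2}=0)\gg1/j$. Therefore
\[
 \mathcal E(t)\gg\sum_{j\le\sqrt{K+1}}\mathcal E_j,\qquad
 \mathcal E_j=\frac V{j^5}\sum_{r,r'\in A_j\cup A_{j+1}}(s_r-s_{r'})^2.
\]
Let $\sigma_j$ be the average of $s_r$ over $A_j$. By convexity,
\[
 (s_r-\sigma_j)^2\le j^4\mathcal E_j/V\quad(r\in A_j),\qquad
 (\sigma_{j+1}-\sigma_j)^2\le j^3\mathcal E_j/V.
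\]
Pass from $s_1=0$ through $\sigma_1,\sigma_2,\ldots$ to $s_r$, where
$r\le K+1$. Cauchy--Schwarz and $\sum_{j\le\sqrt{K+1}}j^3\ll K^2$ give
$s_r^2\ll K^2\mathcal E(t)/V$. This proves \eqref{eq:res}.

The variance of $t\cdot\sum_qX_q$ is at least $H(t)/2$. So \eqref{eq:HE},
\eqref{eq:res} and homogeneity give \eqref{eq:R}. Returning to the
coordinates $Z_q$ changes $\|t\|_\infty$ by a factor of at most two.
\end{proof}

\subsection{Averaging over the intensity}
Let $S$ be either the vector $\sum_qZ_q$ or its single coordinate of rank
$K$. Let $d$ be its dimension, and let $S^*$ be the same sum formed from
the $Z_q^*$. In this subsection $\mu(m)$, $\Sigma(m)$, $\Gamma$ and the third
cumulant $\kappa(m)$ refer to $S$.

\begin{lemma}\label{lem:mix}
Suppose that $K\le\sqrt L$ and $R\gg1/V$. Suppose also that, for a fixed
$c>0$ and all $|m-L|\le c\sqrt{L/R}$, Lemma~\ref{lem:edge} applies to $S$
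under $\Pp^m$ with the same $R$ and $c_0$, possibly after a fixed unimodular
change of variables. Then
\[
 \|\law(S^*)-F[\mu(L),\Gamma,\kappa(L)]\|_1\ll dR+\sqrt{RLJ}+\sqrt{K/L}.
\]
\end{lemma}
\begin{proof}
The assertion is unaffected by the change of variables, so we may make it.
The intensity $M$ leaves the stated interval with probability $O(R)$.
Inside it, Lemma~\ref{lem:edge} gives the approximation
$F_m=F[\mu(m),\Sigma(m),\kappa(m)]$ with error $O(dR)$.

Put $\xi_q=f_q'/f_q$. After standardizing by $\Sigma(m)^{-1/2}$, the
derivatives $\mu'$, $\mu''$ and $\Sigma'$ become
\[
 \sum_q\E Y_q\xi_q,\qquad \sum_q\E Y_qf_q''/f_q,\qquad
 \sum_q\E Y_q^{\otimes2}\xi_q.
\]
The derivative $\kappa'$ becomes $\sum_q\E Y_q^{\otimes3}\xi_q$ minus three
permutations of $\sum_q\E Y_q^{\otimes2}\otimes\E Y_q\xi_q$.
By \eqref{eq:bessel} and Lemma~\ref{lem:info},
\begin{equation}\label{eq:der}
 \|\mu'\|_\Sigma^2\ll J,\qquad \|\mu''\|_\Sigma^2\ll K/L^3,\qquad
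 \|\Sigma'\|_\Sigma^2+\|\kappa'\|_\Sigma^2\ll RJ.
\end{equation}

Along any smooth path of parameters, the derivative of
$F=F[\mu,\Sigma,\kappa]$ is
\[
 \bigl(-\dot\mu(\partial)+\tfrac12\dot\Sigma(\partial)\bigr)F-\tfrac16\dot\kappa(\partial)g.
\]
Under the hypotheses of Lemma~\ref{lem:lattice}, its $\ell^1$ norm is
$O(\|\dot\mu\|_\Sigma+\|\dot\Sigma\|_\Sigma+\|\dot\kappa\|_\Sigma)$. Put
\[
 \widetilde F_m=F[\mu(L)+(m-L)\mu'(L),\ \Sigma(L),\ \kappa(L)].
\]
The path $s\mapsto(\mu(s)+(m-s)\mu'(s),\Sigma(s),\kappa(s))$ leads from
$\widetilde F_m$ at $s=L$ to $F_m$ at $s=m$. Hence
\[
 \|F_m-\widetilde F_m\|_1\ll(m-L)^2\sqrt{K/L^3}+|m-L|\sqrt{RJ}.
\]
The average over $M$ is $O(\sqrt{K/L}+\sqrt{RLJ})$.

For all real $m,m'$ we have $\|\widetilde F_m\|_1\ll1$ and
$\|\widetilde F_m-\widetilde F_{m'}\|_1\ll|m-m'|/\sqrt L$. By the $L^1$
Berry--Esseen theorem \cite{Esseen}, $M$ can be coupled with a normal
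variable $\Lambda$ of mean and variance $L$ so that $\E|M-\Lambda|\ll1$.
Replacing $M$ by $\Lambda$ thus costs $O(L^{-1/2})$. Finally, convolution
commutes with differentiation, so
$\E\widetilde F_\Lambda=F[\mu(L),\Gamma,\kappa(L)]$.
\end{proof}

The first bound in \eqref{eq:der} uses only Bessel's inequality and
Lemma~\ref{lem:info}, so it holds for every $K$. In particular, as
quadratic forms,
\begin{equation}\label{eq:Gamma}
 \Sigma(L)\le\Gamma\le(1+O(LJ))\Sigma(L)\ll\Sigma(L).
\end{equation}

\subsection{Return to the arithmetic counts}\label{sec:return}
\begin{proof}[Proof of Theorem \ref{thm:joint}]
Put $d=K+1$, $\delta=K^{3/2}V^{-1/2}$ and $\kappa=\kappa(L)$. Let $g$ be the
density of $G$, and let $F=F[\mu,\Gamma,\kappa]$. Assume first that
$\delta\le c$, where $c$ is a small absolute constant.

\emph{The upper bound.}
Lemma~\ref{lem:cov} gives $dR\asymp\delta^2$. Both $\sqrt{RLJ}$ and
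$\sqrt{K/L}$ are $O(\delta/\sqrt{\log L})$. So Lemma~\ref{lem:mix} and
Theorem~\ref{thm:model} give
\begin{equation}\label{eq:main}
 \|\law(T)-F\|_1\le O(\delta^2)+o(\delta),
\end{equation}
where the last term is uniform in $K$. We have
$\|\kappa\|_\Gamma\le\|\kappa\|_{\Sigma(L)}\ll\delta$. By Lemma~\ref{lem:lattice},
$\|F-g\|_1\ll\delta$ and $\|g-g^\square\|_1\ll\delta^2$. Since $g^\square$ is the
law of $\rd G$, the upper bound follows.

\emph{The size of the third cumulant.}
Work in the coordinates $X_q$. For each $t$,
$\E(t\cdot X_q)^2\le2\sum_it_i^2\E X_{q,i}$. By \eqref{eq:Gamma}, $\Gamma$ is
therefore at most a constant times the diagonal matrix of means.
The norm $\|\kappa\|_\Gamma$ decreases as $\Gamma$ increases.
For $r\ge2$, each probability $p_q=\Pp^L(Z_{q,r}=1)$ is at most $2e^{-2}<1/2$.
Thus $\kappa_{rrr}=\sum_qp_q(1-p_q)(1-2p_q)\gg\mu_r$. By \eqref{eq:mur},
\[
 \|\kappa\|_\Gamma^2\gg\sum_{r=2}^K\frac{\kappa_{rrr}^2}{\mu_r^3}
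 \gg\sum_{r=2}^K\frac{r^2}V\gg\delta^2.
\]
So $P=F/g-1$ satisfies $\|P\|_{L^2(g)}\asymp\delta$.

\emph{No Gaussian density is close to $F$.}
Let $g'=ge^{\mathcal Q}$ be another Gaussian density, so that
$\deg\mathcal Q\le2$. By orthogonality,
$\|P-\mathcal Q\|_{L^2(g)}\ge\|P\|_{L^2(g)}\gg\delta$. Apply \eqref{eq:lattice}
to the second and fourth powers of $P-\mathcal Q$. Hypercontractivity and
the Paley--Zygmund inequality then give a set of lattice points, of
$g$-mass $\gg1$, on which $|P-\mathcal Q|\gg\delta$. By Chebyshev's
inequality, we may also require $|P|\ll\delta$ on this set. There we have
\[
 |e^{\mathcal Q}-1-P|\ge|e^{\mathcal Q}-e^P|-O(\delta^2)\gg\delta,
\]
provided that $c$ is small. Hence
\begin{equation}\label{eq:far}
 \|g'-F\|_1\gg\delta.
\end{equation}

\emph{Arbitrary rounded Gaussian vectors.}
Let $G'$ have covariance matrix $\Gamma'$. We may assume that
$\TV(T,\rd{G'})\le\delta$. Then $\TV(\rd G,\rd{G'})\ll\delta$. We claim that
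$\Gamma'\ge10^{-4}\Gamma$.

Put $e=\rd G-G$ and $e'=\rd{G'}-G'$. For $v\ne0$, write
$\sigma^2=v\tp\Gamma v$, and suppose that
\begin{equation}\label{eq:round}
 \E(v\cdot e)^2+\E(v\cdot e')^2\le10^{-4}\sigma^2.
\end{equation}
If $v\tp\Gamma'v<10^{-4}\sigma^2$, then $v\cdot\rd{G'}$ lies within $\sigma/10$
of $v\cdot\E G'$ with probability at least $0.9$. For $v\cdot\rd G$ this
probability is at most $0.2$, a contradiction. So it suffices to prove
\eqref{eq:round} for all $v$.

If $v$ has at most two nonzero entries, then \eqref{eq:round} follows from
$\|v\|_\infty^2\le R\sigma^2$. Consequently all $2\times2$ principal
submatrices of $\Gamma'$ have eigenvalues $\gg1/R$, as do those of $\Gamma$.
By Poisson summation, each pair of coordinates of $G'$ or $G$ is uniform
modulo one, up to an error $O(R)$ in the density. Thus $\E e_i'e_j'$ and
$\E e_ie_j$ are $O(R)=O(1/d)$ for $i\ne j$. For general $v$, the left side of
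\eqref{eq:round} is now $O(d\|v\|_\infty^2)=O(\delta^2\sigma^2)$. This proves
the claim.

Lemma~\ref{lem:lattice} therefore applies to the density $g'$ of $G'$, and
gives $\|\law(\rd{G'})-g'\|_1\ll\delta^2$. With \eqref{eq:main} and
\eqref{eq:far}, we obtain $\TV(T,\rd{G'})\gg\delta$.

\emph{Larger $K$.}
If $\delta>c$, the upper bound is trivial. Choose $K'<K$ with
$c/2\le K'^{3/2}V^{-1/2}\le c$, and project onto the coordinates
$0,\ldots,K'$. Projection commutes with rounding and does not increase
total variation. The case already proved gives the lower bound $\gg1$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:rank}]
Take $K=r$. The upper bounds for $\mu_r$ follow from \eqref{eq:mur}.
For $r\le L^{0.45}$, the primes with $r\le L/q\le r+\sqrt r$ fill an interval
of length $\gg q^{0.59}$. By (d), there are $\gg V/r^{3/2}$ of them. Each
contributes $\gg r^{-1/2}$, which gives the lower bound for $\mu_r$.

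Put $p_q=\Pp^m(Z_{q,r}=1)\le2e^{-2}$. Then
$\Sigma_{rr}(m)=\sum_qp_q(1-p_q)\asymp\mu_r(m)$. So $\Gamma_{rr}\asymp\mu_r$ by
\eqref{eq:Gamma}. The distribution function of $E_r$ is constant between
consecutive integers. This gives the lower bound $\min\{1,\mu_r^{-1/2}\}$
for the error.

For the upper bound we may assume that $\mu_r$ exceeds a large constant.
Then $r\le\sqrt L$ and $\mu_r\ll V/r^2$. By Cauchy--Schwarz,
\[
 |\Sigma_{rr}'(m)|\le\sum_q|p_q'|\le\sqrt{\Sigma_{rr}(m)I_1}\ll\sqrt{\Sigma_{rr}(m)/L}.
\]
Hence $\Sigma_{rr}(m)\asymp\mu_r$ for $|m-L|\le c\sqrt{L\mu_r}$, with $c$ small.
For $d=1$ we have $H(t)=2\Sigma_{rr}(m)t^2$. So Lemma~\ref{lem:mix} applies
with $R\asymp1/\mu_r$. Together with Theorem~\ref{thm:model} and
Lemma~\ref{lem:lattice}, it gives
\[
 \TV(E_r,\rd{G_r})\ll\sqrt R+\sqrt{r/V}\ll\mu_r^{-1/2}.
\]
Rounding changes the normal distribution function by $O(\mu_r^{-1/2})$.
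This proves the Berry--Esseen estimate.

Now let $r\to\infty$. By Theorem~\ref{thm:model}, we may work in the model,
with intensity in $[L/2,2L]$. If $r>\sqrt L$, then \eqref{eq:mur} shows that
both laws in question tend to the point mass at zero. Suppose that
$r\le\sqrt L$. Under $\Pp^m$, the count is within $\max_qp_q\ll r^{-1/2}$ of
$\Po(\mu_r(m))$ by \cite[Theorem 1]{BH}. With $\nu=m/(q-1)$, we have
$p_q'=p_q(r-\nu)/m$. So this Poisson family has Fisher information
\[
 \frac{\mu_r'(m)^2}{\mu_r(m)}\le\frac1{m^2}\sum_{u\ge1}
 P_r\Bigl(\frac mu\Bigr)\Bigl(r-\frac mu\Bigr)^2\ll\frac1{rL}.
\]
Indeed, the summand has integral $m/(r-1)$ and two local maxima, each
$O(\sqrt r)$. By \eqref{eq:lip}, replacing $M$ by $L$ costs $O(r^{-1/2})$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:W}]
Take $K=2$. Put $h(a)=(1+a)e^{-a}-(1+a)^2e^{-2a}$, so that
$\Sigma_{00}(L)=\sum_qh(\nu_q)$. Let $\Gamma_{\!E}$ be Euler's gamma function
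and $\gamma_E$ Euler's constant. For $s$ near zero,
\[
 \int_0^\infty h(a)a^{s-2}\dd a
 =\Gamma_{\!E}(s+1)\Bigl(\frac{2^{1-s}-1}{1-s}-2^{-s-1}\Bigr).
\]
At $s=0$ this has value $1/2$ and derivative $1-\gamma_E/2-\frac32\log2$.
Apply the prime number theorem, substitute $a=L/t$, and expand
$1/(\log L-\log a)$. The same theorem gives $\mu_0'(L)\sim1/\log L$. Thus
\[
 \Gamma_{00}=\frac V2\Bigl(1+\frac{4-\gamma_E-3\log2+o(1)}{\log L}\Bigr),
 \qquad 4-\gamma_E-3\log2>0.
\]
The first assertion follows from Theorem~\ref{thm:joint}, the lower bound
again coming from integrality. The last assertion follows from the first
and this expansion.

By \eqref{eq:main} and Lemma~\ref{lem:lattice},
$\|\law(T)-F^\square\|_1=o(V^{-1/2})$. The first marginal of $F$ is
$g_0-\kappa_{000}g_0'''/6$, where $g_0$ is the density of $G_0$. Since
$\kappa_{000}\ll V$, this is $g_0+O(1/V)$. The local limit follows.
\end{proof}

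\begin{proof}[Proof of Corollary \ref{cor:func}]
For fixed $K$ we have $\E|M-L|\sqrt J\to0$. By Theorem~\ref{thm:model} and
\eqref{eq:lip}, the family $(Z_q(n))_q$ is therefore within $o(1)$ in total
variation of the independent family under $\Pp^L$. For that family, the
prime number theorem gives the stated limit of the covariances, as in
\cite[\S3.2]{Guo}. This limit is continuous in $t$, and the normalized
summands are $O(V^{-1/2})$. The invariance principle for triangular arrays
completes the proof.
\end{proof}

\begin{remark}
Theorem~\ref{thm:rank} shows that the standardized count $E_r$ is
asymptotically normal exactly when $\mu_r\to\infty$. This forces
$r=o(\sqrt V)$, and that threshold cannot be lowered. Indeed, for
$2\le r_0\le\sqrt L/4$, the primes with $2r_0\le L/q\le3r_0$ give
$\sum_{r_0\le r\le4r_0}\mu_r\gg V/r_0$. So $\mu_r\asymp V/r^2$ for a positive
proportion of these ranks. We do not prove that $\mu_r\to\infty$ for
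\emph{every} $r=o(\sqrt V)$. Near the threshold, this is a question about
primes in intervals of length about $\sqrt q$ around $q=L/r$.
Total variation bounds do not control moments, so our results do not
replace the arithmetic mean and covariance asymptotics of \cite{Guo}.
\end{remark}

\section*{Declaration of AI use}
The arguments and text of this paper were produced by an AI system.

\end{document}
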